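\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\dvg}{\nabla\cdot}
\newcommand{\des}{\delta\sigma}
\newcommand{\den}{\delta n}
\newcommand{\deq}{\delta q}
\newcommand{\deE}{\delta E}
\newcommand{\deH}{\delta H}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\lot}{\mathrm{l.o.t.}}

\title[Ellipticity in thermo-acoustic tomography]{A short proof of ellipticity and stability in thermo-acoustic tomography for Maxwell's equations}
\author{Claude}
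\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantitative step of thermo-acoustic tomography asks for the refractive index and the conductivity in Maxwell's equations, given the power absorbed inside the medium. Bal and Zhou proved that four suitable illuminations make the linearized problem an elliptic boundary value problem, stable with no loss of derivatives. We give a short proof of their theorem. The illuminations come from a vector and a scalar potential, which are produced by one Neumann series. One polynomial identity then yields the ellipticity, the Lopatinskii condition and the stability estimate. The only elliptic theory we use is that of the scalar Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Thermo-acoustic tomography (TAT) images tissue by heating it with microwaves and recording the ultrasound that it emits. The reconstruction has two steps. An inverse source problem for the wave equation first gives the absorbed power at each point. The electrical properties of the tissue must then be recovered from this internal information. We consider the second step, known as quantitative TAT (QTAT). It is one of many coupled-physics, or hybrid, inverse problems; see \cite{KLQYZ} for a survey and \cite{Bal,KS} for their analysis by linearization.

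At a frequency $\omega>0$, the electric field in a domain $\Omega\subset\R^3$ with outer unit normal $\nu$ solves
\begin{equation}\label{eq:maxwell}
\curl\curl E=qE\quad\text{in }\Omega,\qquad q=\omega^2n+i\omega\sigma .
\end{equation}
Here $n$ is the refractive index and $\sigma$ is the conductivity. One chooses the illumination $f=\nu\times E|_{\partial\Omega}$ and measures $H=\sigma|E|^2$. The recovery of $\sigma$ alone was studied in \cite{BRUZ}. Bal and Zhou \cite{BZ} treated both coefficients. Their main theorem says that, for four well-chosen illuminations, the linearized problem is an elliptic boundary value problem and satisfies an $H^s$ estimate for every $s>7/2$.

Their proof has three parts. First, complex geometric optics (CGO) solutions are built in weighted Sobolev spaces by the method of Colton and P\"aiv\"arinta \cite{CP}; see also \cite{CY}. This uses estimates for the Faddeev kernel, a six-component system for the field and its curl, and a Fredholm argument to return to the original equation. Second, the Lopatinskii condition is checked through the eigenvalues and eigenvectors of a system of ordinary differential equations. Third, the estimate is taken from Solonnikov's theory of overdetermined elliptic systems \cite{So}. The account in \cite{KLQYZ} follows the same route, and we know of no other proof.

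We prove the same theorem from two observations.
\begin{enumerate}
\item[(i)] In the Lorenz gauge, Maxwell's equations become a Schr\"odinger system for four potentials, subject to one scalar constraint. A Neumann series solves the system, and the same norm bound gives the constraint. No weighted spaces or Fredholm theory are needed.
\item[(ii)] At leading order, differences of the normalized measurement equations involve a single scalar unknown $p$. Their symbols generate every quartic polynomial, so they control all fourth derivatives of $p$. The other unknowns then solve Poisson equations, one after another. This replaces both the eigenvalue computation and Solonnikov's theory.
\end{enumerate}

The tools have earlier sources. CGO solutions and the square-root substitution are used as in Sylvester and Uhlmann \cite{SU}. Lorenz-gauge potentials in inhomogeneous media are classical \cite{Ni}, and Ola and Somersalo \cite{OS} built CGO solutions from a system of eight generalized potentials. Verifying a constraint by uniqueness is a device of \cite{CP,OS}. The use of Fourier series on a shifted lattice is due to H\"ahner \cite{Ha}; for its use with the six-component Maxwell system, see \cite{Ha2} and \cite[Appendix A]{WH}. Estimating a function by factoring its higher derivatives through an overdetermined operator is Smith's method for Korn-type inequalities \cite{Sm}; see also \cite{DG}. The choice of fields with almost constant circular polarization comes from \cite{BZ}. Our contribution is to notice (ii) and to combine it with the short construction (i).

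Section \ref{sec:results} sets up the linearized system and states the theorem. Section \ref{sec:ell} proves it from a lemma on CGO solutions, which is proved in Section \ref{sec:CGO}.

\section{Linearized QTAT and the main result}\label{sec:results}

Let $\Omega\subset\R^3$ be bounded and open, with smooth boundary. For real $t$, we write $\|\cdot\|_t$ for the norm of $H^t(\Omega)$, the space of restrictions of elements of $H^t(\R^3)$. A star denotes complex conjugation, and the dot product is bilinear. Throughout, we assume that
\begin{equation}\label{eq:hyp}
n,\sigma\in H^{s_0}(\Omega)\ \text{ for some } s_0>\tfrac72,\qquad n,\sigma>0\ \text{ on }\overline\Omega .
\end{equation}
A solution of \eqref{eq:maxwell} is determined by its illumination. Indeed, if $\nu\times E=0$, then $\int_\Omega(|\curl E|^2-q|E|^2)=0$, and the imaginary part gives $E=0$. Choosing four illuminations therefore amounts to choosing four solutions $E_1,\dots,E_4$.

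We recall the system of \cite{BZ}. Linearizing \eqref{eq:maxwell}, its consequence $\dvg(qE)=0$, and the data $H_j=\sigma|E_j|^2$ gives
\begin{gather}
\Big(\Delta+\frac1q[\nabla\dvg\,,q]+q\Big)\deE_j+\deq\,E_j+\frac1q\nabla\dvg(\deq\,E_j)=0,\label{eq:linE}\\
\sigma(E_j^*\cdot\deE_j+E_j\cdot\deE_j^*)+|E_j|^2\des=\deH_j,\label{eq:linH}
\end{gather}
where $\deq=\omega^2\den+i\omega\des$ and the bracket is a commutator. We add the conjugate of \eqref{eq:linE}, in which $\deq^*$ stands for $\omega^2\den-i\omega\des$. The $26$ components of
\[
w=\big(\{\deE_j,\deE_j^*\}_{j=1}^4,\des,\den\big)
\]
are treated as independent unknowns. Apply $\Delta$ to \eqref{eq:linH}, and eliminate $\Delta\deE_j$ and $\Delta\deE_j^*$ by \eqref{eq:linE} and its conjugate. The resulting system is, for $1\le j\le4$,
\begin{align}
\Delta\deE_j+\frac1q(E_j\cdot\nabla)\nabla\deq+\lot&=0,\label{eq:A1}\\
\Delta\deE_j^*+\frac1{q^*}(E_j^*\cdot\nabla)\nabla\deq^*+\lot&=0,\label{eq:A2}\\
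|E_j|^2\Delta\des-\sigma\,E_j\otimes E_j^*:\Big(\frac{\nabla^2\deq}{q}+\frac{\nabla^2\deq^*}{q^*}\Big)+\lot&=\Delta\deH_j.\label{eq:A3}
\end{align}
Here $\nabla^2$ is the Hessian, and $\lot$ denotes a linear expression in $w$ and $\nabla w$. Its coefficients are polynomials in $1/q$, $1/q^*$ and the derivatives of order at most two of $n,\sigma,E_j,E_j^*$. We write \eqref{eq:A1}--\eqref{eq:A3}, with Dirichlet conditions, as
\begin{equation}\label{eq:bvp}
\mA w=\mS\quad\text{in }\Omega,\qquad w|_{\partial\Omega}=w^\delta .
\end{equation}

The principal symbol $\mA_0(x,\xi)$ is obtained by dropping the lower order terms and replacing $\nabla$ by $i\xi$. The boundary value problem \eqref{eq:bvp} is called \emph{elliptic} if the following two conditions hold. The second is the Lopatinskii, or complementing, condition.
\begin{enumerate}
\item[(E)] The matrix $\mA_0(x,\xi)$ is injective for all $x\in\overline\Omega$ and $\xi\in\R^3\setminus\{0\}$.
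\item[(L)] For $x\in\partial\Omega$ and real $\eta\ne0$ orthogonal to $\nu(x)$, the only solution of $\mA_0(x,\eta+i\nu\frac{d}{dz})w(z)=0$ on $z>0$ with $w(0)=0$ and $w(z)\to0$ as $z\to\infty$ is $w=0$.
\end{enumerate}

\begin{theorem}[{Bal and Zhou \cite[Theorem 2.1]{BZ}}]\label{thm:main}
Assume \eqref{eq:hyp}. There are four tangential illuminations $f_1,\dots,f_4\in H^{1/2}(\partial\Omega;\C^3)$ for which \eqref{eq:bvp} is an elliptic boundary value problem. Moreover, for every $s>7/2$ such that $n,\sigma\in H^s(\Omega)$, the fields $E_j$ belong to $H^s(\Omega)$, and the solutions $w\in H^s(\Omega;\C^{26})$ of \eqref{eq:bvp} satisfy
\begin{equation}\label{eq:stab}
\|w\|_s\le C_1\big(\|\deH\|_s+\|w^\delta\|_{H^{s-1/2}(\partial\Omega)}\big)+C_2\|w\|_0 .
\end{equation}
The illuminations do not depend on $s$.
\end{theorem}

\begin{remark}
The smoothness in \eqref{eq:hyp} is that of \cite[Lemma 3.1]{BZ}. The positivity of $\sigma$ is used tacitly in \cite{BZ}, and it is necessary. Suppose that $\sigma(x)=0$. Take $\des=0$ and $\den=1$, and solve the rows \eqref{eq:A1}--\eqref{eq:A2} of the symbol for $\deE_j$ and $\deE_j^*$. This contradicts (E), whatever the illuminations. At a boundary point, the same construction with $0\neq\den\in C_c^\infty(0,\infty)$ also contradicts (L).
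\end{remark}

\begin{remark}
The nonlinear result \cite[Theorem 2.2]{BZ}, which assumes injectivity of the linearization, is deduced there from Theorem \ref{thm:main} and the general theory in \cite{Bal}. That deduction is unaffected, and we do not repeat it.
\end{remark}

We use the following standard facts about Sobolev spaces. For (a), (b) and (c), see \cite{St,Ta}. For (d), see \cite[Theorem 3.3.5]{Tr} or \cite[Theorem 1.1]{SY}; when $s\ge4$ it is immediate from the usual intrinsic norm.
\begin{enumerate}
\item[(a)] For $l>3/2$, the space $H^l$ on $\Omega$, $\R^3$ or the torus $\mathbb T^3$ is an algebra of bounded continuous functions. Its elements are bounded multipliers of $H^t$ for $|t|\le l$. If $u\in H^l(\Omega)$ and $F$ is smooth near $u(\overline\Omega)$, then $F(u)\in H^l(\Omega)$.
\item[(b)] There is one extension operator that maps $H^t(\Omega)$ to $H^t(\R^3)$ for all $t\ge0$. Also, $\|u\|_{s-1}\le\eps\|u\|_s+C_\eps\|u\|_0$ for $s\ge1$ and $\eps>0$.
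\item[(c)] For $s\ge2$, we have $\|u\|_s\le C(\|\Delta u\|_{s-2}+\|u\|_{H^{s-1/2}(\partial\Omega)})$. On any open set, $\Delta u\in H^t_{\rm loc}$ implies $u\in H^{t+2}_{\rm loc}$.
\item[(d)] For real $s$, we have $\|u\|_s\le C\sum_{|\alpha|\le4}\|\partial^\alpha u\|_{s-4}$.
\end{enumerate}

\section{Ellipticity and stability}\label{sec:ell}

In this section, $s>7/2$ is any exponent for which $n,\sigma\in H^s(\Omega)$. The background fields are supplied by the next lemma, which is proved in Section \ref{sec:CGO}.

\begin{lemma}\label{lem:CGO}
Let $\rho,\rho^\perp\in\R^3$ be orthonormal and let $\eps>0$. Then \eqref{eq:maxwell} has a solution
\[
E(x)=\lambda(x)\big(\rho+i\rho^\perp+\theta(x)\big),\qquad \lambda(x)\in\C\setminus\{0\},\quad|\theta(x)|<\eps\quad(x\in\overline\Omega),
\]
which does not depend on $s$ and belongs to $H^s(\Omega)$.
\end{lemma}

Let $E_1,\dots,E_4$ be the solutions that correspond to the pairs
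\begin{equation}\label{eq:pairs}
(\rho_j,\rho_j^\perp)=(e_1,e_3),\quad(e_2,e_3),\quad\Big(\frac{e_1+e_2}{\sqrt2},e_3\Big),\quad(e_1,e_2),
\end{equation}
with $\eps<1$ to be fixed below. They do not vanish on $\overline\Omega$. Introduce the unknown
\begin{equation}\label{eq:p}
p=\sigma\Big(\frac{\deq}{q}+\frac{\deq^*}{q^*}\Big)=\frac{2\omega^2\sigma}{|q|^2}\big(\sigma\,\des+\omega^2n\,\den\big).
\end{equation}
Since $\sigma n>0$, we can recover $\den$ from $p$ and $\des$. Define the real quadratic forms
\[
Q_j(x,\xi)=\frac{(E_j\cdot\xi)(E_j^*\cdot\xi)}{|E_j|^2}\quad(1\le j\le4),\qquad R_j=Q_j-Q_4\quad(1\le j\le3).
\]
In operators such as $Q_j(x,\partial)$, the coefficients stand to the left of the derivatives. After division by $|E_j|^2$, equation \eqref{eq:A3} reads
\begin{equation}\label{eq:scalar}
\Delta\des-Q_j(x,\partial)p+\lot=|E_j|^{-2}\Delta\deH_j .
\end{equation}
By (a), the lower order terms here and in \eqref{eq:A1}--\eqref{eq:A2} have coefficients in $H^{s-2}(\Omega)$. When the $j$th equation is subtracted from the fourth, the only second-order term left is $R_j(x,\partial)p$. The proof rests on the following property of these three operators.

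\begin{lemma}\label{lem:alg}
If $\eps$ is small enough, then for each multi-index $\alpha$ with $|\alpha|=4$ there are quadratic forms $P_{\alpha j}(x,\xi)$, with coefficients in $H^s(\Omega)$, such that
\begin{equation}\label{eq:id}
\xi^\alpha=\sum_{j=1}^3P_{\alpha j}(x,\xi)R_j(x,\xi)\qquad(x\in\overline\Omega).
\end{equation}
The choice of $\eps$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the real matrix, in monomial bases, of the map $(P_1,P_2,P_3)\mapsto\sum_jP_jR_j(x,\cdot)$ from triples of quadratic forms to quartic forms. We show that it is surjective.

The factor $\lambda$ cancels in $Q_j$. Hence, as $\eps\to0$, the coefficients of $Q_j$ tend uniformly to those of $\frac12\big((\rho_j\cdot\xi)^2+(\rho_j^\perp\cdot\xi)^2\big)$. By \eqref{eq:pairs}, the limits $R_j^0$ of the forms $R_j$ satisfy
\[
2R_1^0=\xi_3^2-\xi_2^2,\qquad 2R_2^0=\xi_3^2-\xi_1^2,\qquad 2R_3^0-R_1^0-R_2^0=\xi_1\xi_2 .
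\]
Modulo the ideal that they generate, we therefore have, for each $k$,
\[
\xi_k^2\xi_1\equiv\xi_2^2\xi_1\equiv0,\qquad \xi_k^2\xi_2\equiv\xi_1^2\xi_2\equiv0,\qquad \xi_k^2\xi_3^2\equiv\xi_k^2\xi_1^2\equiv0 .
\]
A quartic monomial in three variables contains a square $\xi_k^2$, so it is divisible by $\xi_k^2\xi_1$, $\xi_k^2\xi_2$ or $\xi_k^2\xi_3^2$. Thus the limit of $M$ is surjective. Surjectivity is an open condition, so $M(x)$ is surjective on $\overline\Omega$ for small $\eps$. The right inverse $M^T(MM^T)^{-1}$ has entries in $H^s(\Omega)$ by (a), and it provides the forms $P_{\alpha j}$.
\end{proof}

We fix such an $\eps$ and set $f_j=\nu\times E_j|_{\partial\Omega}$. These are tangential fields in $H^{1/2}(\partial\Omega;\C^3)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both parts of the proof we treat $p$ first, then $\des$ and $\den$, and finally the fields.

\emph{Conditions (E) and (L).} Freeze $x$ and let $\eta\ne0$ be real. For (E), put $\xi=\eta$ and let $w$ be a vector. For (L), put $\xi=\eta+i\nu\frac{d}{dz}$ with $\eta\perp\nu$, and let $w(z)$ vanish at $0$ and at infinity. In both cases the components of $\xi$ commute and $\eta\cdot\xi=|\eta|^2$. In both cases, too, a component $u$ of $w$ with $(\xi\cdot\xi)u=0$ must vanish. For (L), this is because $u''=|\eta|^2u$ and $u(0)=u(\infty)=0$.

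Suppose that $\mA_0(x,\xi)w=0$. By \eqref{eq:scalar}, $(\xi\cdot\xi)\des=Q_j(x,\xi)p$ for all $j$, so $R_j(x,\xi)p=0$. By \eqref{eq:id}, every quartic form in $\xi$ annihilates $p$. In particular,
\[
|\eta|^8p=(\eta\cdot\xi)^4p=0 .
\]
Hence $p=0$ and $(\xi\cdot\xi)\des=0$. It follows that $\des=0$, and then $\den=0$ by \eqref{eq:p}. The rows \eqref{eq:A1}--\eqref{eq:A2} now read $(\xi\cdot\xi)\deE_j=(\xi\cdot\xi)\deE_j^*=0$. Therefore $w=0$.

\emph{The estimate.} Let $w\in H^s(\Omega)$ solve \eqref{eq:bvp}, and put
\[
N=\|\deH\|_s+\|w^\delta\|_{H^{s-1/2}(\partial\Omega)}+\|w\|_{s-1}.
\]
Taking differences in \eqref{eq:scalar} gives $\|R_j(x,\partial)p\|_{s-2}\le CN$. For $|\alpha|=4$, the identity \eqref{eq:id} and Leibniz's rule give
\[
\partial^\alpha p=\sum_{j=1}^3P_{\alpha j}(x,\partial)\big(R_j(x,\partial)p\big)+T_\alpha p,
\]
where $T_\alpha$ has order at most three. The coefficients of $P_{\alpha j}$ and $T_\alpha$ lie in $H^{s-2}(\Omega)$. They are multipliers of $H^{s-4}(\Omega)$ by (a), since $|s-4|\le s-2$. Hence
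\[
\|\partial^\alpha p\|_{s-4}\le C\sum_{j=1}^3\|R_j(x,\partial)p\|_{s-2}+C\|p\|_{s-1}\le CN .
\]
For $|\alpha|\le3$ we have directly $\|\partial^\alpha p\|_{s-4}\le C\|p\|_{s-1}\le CN$. Thus (d) gives $\|p\|_s\le CN$.

Now \eqref{eq:scalar} gives $\|\Delta\des\|_{s-2}\le CN$. Hence $\|\des\|_s\le CN$ by (c), and $\|\den\|_s\le CN$ by \eqref{eq:p}. Next, \eqref{eq:A1}--\eqref{eq:A2} give $\|\Delta\deE_j\|_{s-2}+\|\Delta\deE_j^*\|_{s-2}\le CN$, and (c) applies again. Altogether $\|w\|_s\le CN$. Absorbing the term $\|w\|_{s-1}$ by (b) proves \eqref{eq:stab}.
\end{proof}

\section{Conditions for ellipticity: construction of CGO solutions}\label{sec:CGO}

It remains to prove Lemma \ref{lem:CGO}. Equation \eqref{eq:maxwell} keeps its form under rotations, and a dilation multiplies $q$ by a positive constant. We may therefore assume that
\[
\rho=e_1,\qquad\rho^\perp=e_2,\qquad\overline\Omega\subset K=(-\pi,\pi)^3 .
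\]
Since $\operatorname{Re}q>0$, the principal logarithm of $q$ is defined on $\overline\Omega$. Using (b) and a cutoff, extend it to a function $h$ with compact support in $K$. Then $h\in H^s$ for every $s>7/2$ such that $q\in H^s(\Omega)$. Put $\gamma=e^{h/2}$, and extend $q$ as $\gamma^2$. Thus $\gamma$ never vanishes, and $\gamma-1\in H^{s_0}$ has compact support in $K$.

We look for $E=A+\nabla\phi$ in the Lorenz gauge $\dvg A=q\phi$. In terms of $\psi=\gamma\phi$, the equations for the potentials have no first-order terms.

\begin{lemma}\label{lem:pot}
Suppose that $(A,\psi)\in H^{s_0}(K;\C^3\times\C)$ solves
\begin{equation}\label{eq:pot}
(\Delta+q)A=2\psi\nabla\gamma,\qquad(\Delta+q)\psi=\frac{\Delta\gamma}{\gamma}\,\psi-2\nabla\gamma\cdot A .
\end{equation}
Then $g=\dvg A-\gamma\psi$ satisfies $(\Delta+q)g=0$. If $g=0$, then $E=A+\nabla(\psi/\gamma)$ satisfies $\curl\curl E=qE$ in $K$.
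\end{lemma}

\begin{proof}
The divergence of the first equation is
\[
(\Delta+q)\dvg A=2\nabla\gamma\cdot\nabla\psi+2\psi\Delta\gamma-2\gamma\nabla\gamma\cdot A .
\]
By the second equation and the product rule, the right side equals $(\Delta+q)(\gamma\psi)$. If $g=0$, then
\[
\curl\curl E=\nabla(\gamma\psi)-\Delta A=qA+\gamma\nabla\psi-\psi\nabla\gamma=qE.\qedhere
\]
\end{proof}

We solve \eqref{eq:pot} with H\"ahner's shifted Fourier series. The functions $e^{im\cdot x}$ with $m\in\Z^3+\frac12e_1$ form an orthogonal basis of $L^2(K)$. For $t\ge0$, let $X^t=e^{ix_1/2}H^t(\mathbb T^3)$ be the space of sums $u=\sum u_me^{im\cdot x}$ with
\[
\|u\|_{X^t}^2=\sum_m(1+|m|^2)^t|u_m|^2<\infty .
\]
By (a), if $t>3/2$, then $X^t$ embeds in $C(\overline K)$, and an $H^t$ function with compact support in $K$ is both an element and a bounded multiplier of $X^t$. For $\tau\ge1$, put
\[
\zeta=\tau e_1+i\sqrt{\tau^2+1}\,e_2,\qquad\Delta_\zeta=\Delta+2\zeta\cdot\nabla .
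\]
Then $\zeta\cdot\zeta=-1$, so $(\Delta+1)(e^{\zeta\cdot x}u)=e^{\zeta\cdot x}\Delta_\zeta u$.

\begin{lemma}\label{lem:G}
The map $\Delta_\zeta:X^{t+2}\to X^t$ is bijective, and its inverse $G$ satisfies
\[
\|Gu\|_{X^t}\le\tau^{-1}\|u\|_{X^t},\qquad\|\nabla Gu\|_{X^t}\le8\|u\|_{X^t}.
\]
\end{lemma}

\begin{proof}
The operator multiplies $u_m$ by $d_m=-|m|^2+2i\zeta\cdot m$. We have $|d_m|\ge|\operatorname{Im}d_m|=2\tau|m_1|\ge\tau$. Since $|\zeta|\le2\tau$, we also have $|d_m|\ge|m|^2/2$ for $|m|\ge8\tau$. Together these give $|d_m|\ge|m|/8$ for all $m$. The three bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:CGO}]
Let $l=s_0-2>3/2$. The constants below do not depend on $\tau$.

\emph{The potentials.} For $U=(A,\psi)$, the system \eqref{eq:pot} has the form $(\Delta+1)U=VU$, where the $4\times4$ matrix $V$ belongs to $H^l$ and has compact support in $K$. We set
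\[
U=e^{\zeta\cdot x}(U_0+W),\qquad U_0=(e_1/\tau,\,1),\qquad W=(a,r).
\]
It suffices to solve $W=G(VU_0+VW)$. By Lemma \ref{lem:G}, the operator $GV$ has norm at most $C/\tau$ on $X^l$, and $\|G(VU_0)\|_{X^l}\le C/\tau$. For large $\tau$, the Neumann series gives a solution with $\|W\|_{X^l}\le C/\tau$. Then $\|VU_0+VW\|_{X^l}\le C$, so Lemma \ref{lem:G} also gives $W\in X^{l+2}$ and $\|\nabla W\|_{X^l}\le C$. In particular,
\begin{equation}\label{eq:W}
|W|\le C/\tau,\qquad|\nabla W|\le C\qquad\text{on }K.
\end{equation}

\emph{The gauge condition.} Since $\zeta\cdot e_1/\tau=1$, we have
\[
g_0:=e^{-\zeta\cdot x}(\dvg A-\gamma\psi)=(1-\gamma)(1+r)-r+(\nabla+\zeta)\cdot a .
\]
Because $1-\gamma$ has compact support, $g_0$ belongs to $X^{l+1}\subset X^2$. Lemma \ref{lem:pot} gives $\Delta_\zeta g_0=(1-q)g_0$ in $L^2(K)=X^0$. Hence $\|g_0\|_{X^0}\le\tau^{-1}\|1-q\|_{L^\infty}\|g_0\|_{X^0}$ by Lemma \ref{lem:G}, and $g_0=0$ for large $\tau$. Therefore $E=A+\nabla(\psi/\gamma)$ solves \eqref{eq:maxwell} in $K$.

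\emph{The direction of the field.} By \eqref{eq:W}, uniformly on $K$,
\[
\gamma e^{-\zeta\cdot x}E=\gamma\Big(\frac{e_1}{\tau}+a\Big)+(1+r)\Big(\zeta-\frac{\nabla\gamma}{\gamma}\Big)+\nabla r=\tau(e_1+ie_2)+O(1).
\]
This is the required form, with $\lambda=\tau e^{\zeta\cdot x}/\gamma$ and $\theta=O(1/\tau)$. We fix $\tau$ so large that $|\theta|<\eps$.

\emph{Regularity.} Suppose that $q\in H^s(\Omega)$, so that $h\in H^s$. Since $\dvg(qE)=0$, we have
\[
\Delta E=-\nabla(E\cdot\nabla h)-qE\quad\text{in }K.
\]
If $E\in H^t_{\rm loc}(K)$ with $0\le t\le s-1$, the right side lies in $H^{t-1}_{\rm loc}(K)$ by (a), and so $E\in H^{t+1}_{\rm loc}(K)$ by (c). Starting from $t=0$, finitely many steps give $E\in H^s_{\rm loc}(K)$. Hence $E\in H^s(\Omega)$.
\end{proof}

\end{document}
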